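\documentclass[twocolumn,prd,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lum}{\mathcal{L}}
\newcommand{\reff}{\rho_{\rm eff}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{A sharp lower bound on accretion disk luminosity for flavor condensate\\ and generic dark matter in spherical spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how dark matter changes the emission of a Novikov--Thorne disk in a static and spherically symmetric spacetime, without choosing a density profile and without expanding in the strength of the halo. We prove that the strong energy condition forces the radiative efficiency to be at least the Schwarzschild value, $1-\sqrt{8/9}$. We then extend the comparison to the spectrum, modeled as a sum of redshifted blackbodies. If the inner halo contains no pronounced shell, the power emitted above \emph{every} frequency is at least that of a Schwarzschild disk with the same enclosed mass and accretion rate. Both bounds are attained in vacuum, and the restriction on shells cannot be removed. Afterwards, we solve the Einstein equations in closed form for flavor condensate dark matter with vanishing radial pressure. The condensate brightens the disk, in contrast with the dimming recently inferred from a weak field Yukawa correction, although the effect is minute for galactic values of its length scale. Finally, we show that an attractive Yukawa correction of any strength and range lowers the efficiency, which separates it from every halo obeying the strong energy condition.
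\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Only the nearest supermassive black holes can be imaged on horizon scales \cite{EHT}. For distant objects, masses are read off the light of the surrounding gas, for instance by fitting the continuum with a thin disk \cite{Calderone}. The reference model is due to Novikov, Page and Thorne \cite{NT1,NT2}, and it is normally applied on a vacuum background.

Galactic nuclei, however, contain dark matter. Its effect on thin disks has been computed for fluid envelopes \cite{Bosh20,Kurm22,Bosh22} and for Einstein clusters \cite{Einstein,Cardoso} with given profiles \cite{Heydari,Zhao}. Recently, Capolupo, Luongo and Quaranta \cite{CLQ} considered \emph{flavor condensate dark matter} (FCDM), which originates from neutrino mixing \cite{CosmoFlav,Missing}. They represented it by a weak field Yukawa term, examined five parameter sets numerically, and found that the luminosity is generally reduced, especially at high frequency. They also suggested that disk spectra might distinguish dark matter from modified gravity.

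These studies proceed one model at a time, and they do not agree on the sign of the effect. The disks of Refs.~\cite{Heydari,Zhao} are hotter and more efficient than in vacuum, whereas those of Ref.~\cite{King}, and most of those of Ref.~\cite{CLQ}, are dimmer.

Results valid for general matter are known for geometric quantities. Energy conditions bound the photon sphere, the shadow and the minimum orbital period \cite{Hod,YangLu,PengLiu}. Closest to our problem, Cen and Song \cite{CenSong} proved that the innermost stable circular orbit (ISCO) obeys $r_{\rm ISCO}\le 6M$, with $M$ the total mass, provided that $\rho\ge|p_r|$, $p_t\ge|p_r|$ and $\rho\ge p_r+2p_t$. Here $\rho$, $p_r$ and $p_t$ are the density and the radial and tangential pressures. Deng, Liu and Guo \cite{Deng} obtained the shift of the ISCO to first order in a general halo. To our knowledge, no such result is available for the radiation itself, which depends nonlocally on the geometry through the viscous torque.

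Here we fill this gap. We show that, under the strong energy condition, \emph{the Schwarzschild disk is the least efficient one}. Under a mild further condition on the inner halo, it is also \emph{the faintest one above every frequency}, at given enclosed mass and accretion rate. The proofs are fully nonlinear. As a byproduct, the bound of Ref.~\cite{CenSong} follows from weaker hypotheses. We apply these findings to an exact FCDM background and to the whole Yukawa family.

The paper proceeds as follows. Sect.~\ref{sec:fcdm} recalls the condensate and parametrizes a generic envelope, and Sect.~\ref{sec:exact} builds the exact FCDM background. Sect.~\ref{sec:disk} sets up the disk model. The bounds are proved and applied in Sect.~\ref{sec:results}, and Sect.~\ref{sec:final} discusses their scope. The auxiliary estimates are derived in the appendices. We use $G=c=1$.

\section{Flavor condensate dark matter and generic envelopes}\label{sec:fcdm}

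The vacuum of mixed neutrino fields is a condensate of particle pairs. According to Refs.~\cite{Missing,CLQ}, in a weak static potential $V$ it behaves as dust with density
\begin{equation}\label{weak}
\rho=\varepsilon_0(1+2V).
\end{equation}
The constant $\varepsilon_0$ is set by an ultraviolet cutoff and defines the length $\delta=(8\pi\varepsilon_0)^{-1/2}$. In Ref.~\cite{CLQ}, the condensate is represented by the potential $-\alpha M_{BH}e^{-r/\delta}/r$, with $\alpha$ free, which is added to the Schwarzschild metric beyond $r_b=6M_{BH}$.

Two points require care near a black hole.
\begin{itemize}
\item[-] Dust cannot remain at rest in a gravitational field, so energy-momentum conservation requires some stress.
\item[-] The Poisson equation sourced by Eq.~\eqref{weak} has the solution $V=-1/2+Ce^{-r/\delta}/r$. Since the source depends on $V$, the constant $-1/2$ cannot be discarded.
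\end{itemize}
We therefore treat the condensate as a source of the full Einstein equations, and the Yukawa potential as a separate, phenomenological metric. Both fit in the following framework.

\subsection{The osculating Schwarzschild solution}

Consider the line element
\begin{equation}
ds^2=f\,dt^2-g\,dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),
\end{equation}
and set $N=\sqrt{fg}$. We take $f$ to be $C^1$ and piecewise $C^2$, and $g$ continuous and piecewise $C^1$. Thus the density may jump, but there are no surface layers. The Einstein equations can be written as
\begin{subequations}\label{einstein}
\begin{align}
(rf)'&=N^2(1+8\pi r^2p_r),\label{e1}\\
N'/N&=4\pi r g\,(\rho+p_r),\label{e2}\\
\left(\frac{r^2f'}{2N}\right)'&=4\pi r^2N(\rho+p_r+2p_t),\label{e3}
\end{align}
\end{subequations}
where the last one is the usual equation for the Komar mass.

Wherever $f>0$ and $f'>0$, we define
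\begin{equation}\label{am}
a^2=(rf)',\qquad m=\frac{r^2f'}{2a^2}.
\end{equation}
Then $f=a^2(1-2m/r)$ and $f'=2a^2m/r^2$. In other words, at each radius $f$ is tangent to a Schwarzschild solution of mass $m$, whose time is rescaled by $a$. The two relations are compatible only if
\begin{equation}\label{aprime}
\frac{a'}{a}=\frac{m'}{r-2m}.
\end{equation}
We shall use the shorthands
\begin{equation}\label{short}
\begin{gathered}
x=\frac1\xi=\frac mr,\qquad v^2=\frac{rf'}{2f}=\frac{x}{1-2x},\\
\sigma=\frac{rm'}{m},\qquad s=\frac{r(a^2m)'}{a^2m}=\frac{\sigma}{1-2x},
\end{gathered}
\end{equation}
where $v$ is the speed on a circular orbit, as measured by a static observer. Eq.~\eqref{aprime} then reads $ra'/a=\sigma v^2$.

Differentiating $a^2m=N\cdot r^2f'/(2N)$ by means of Eqs.~\eqref{einstein}, we obtain $m'=4\pi r^2\reff$, with
\begin{equation}\label{rhoeff}
\reff=\frac{(1+v^2)(\rho+p_r)+2p_t}{(1+2v^2)(1+8\pi r^2p_r)}.
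\end{equation}
The denominator is positive by Eq.~\eqref{e1}. Hence the inequalities
\begin{equation}\label{sec}
\rho+p_r\ge0,\qquad \rho+p_r+2p_t\ge0,
\end{equation}
which are part of the strong energy condition, imply that \emph{$m$, $a$ and $N$ are nondecreasing}.

If $p_r=0$, Eq.~\eqref{e1} gives $N=a$ and $1/g=1-2m/r$. In this case $m$ is the ordinary enclosed mass and $\reff=\rho$, as in an Einstein cluster \cite{Einstein,Cardoso}.

\section{Exact condensate background and junctions}\label{sec:exact}

We extend Eq.~\eqref{weak} to strong fields as $\rho=\varepsilon_0f$. We retain $p_r=0$, so that conservation fixes $p_t=\rho v^2/2$. This is a modeling choice, which we do not derive from the quantum theory. The condensate fills $r_b<r<r_e$, with vacuum elsewhere, and the central black hole has mass $M_{BH}$.

Inserting $m'=4\pi r^2\varepsilon_0a^2(1-2m/r)$ in Eq.~\eqref{aprime}, the mass drops out and we are left with $(a^{-2})'=-r/\delta^2$. With $a(r_e)=1$, this gives
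\begin{equation}\label{aexact}
a^2=\frac{2\delta^2}{\ell^2-r^2},\qquad \ell^2=r_e^2+2\delta^2 .
\end{equation}
Integrating $(rf)'=a^2$, and writing $a_b=a(r_b)$, we find
\begin{equation}\label{fexact}
\begin{split}
f={}&a_b^2\,\frac{r_b-2M_{BH}}{r}\\
&+\frac{2\delta^2}{\ell r}\left(\artanh\frac r\ell-\artanh\frac{r_b}{\ell}\right),
\end{split}
\end{equation}
together with $g=a^2/f$.

Inside $r_b$ and outside $r_e$, both $m$ and $a$ are constant and the metric is Schwarzschild. They are continuous at the two junctions, so no surface layer arises. Notice that no free amplitude $\alpha$ is left: $\delta$ fixes the strength of the condensate.

In the applications we take
\begin{equation}\label{range}
6M_{BH}=r_b<r_e\le\frac{\delta}{\sqrt3},\qquad r_e^5\le 8M_{BH}\delta^4 .
\end{equation}
Appendix~\ref{app:C} shows that this background then meets all the assumptions made below, with the inner edge of the disk at $r_b$.

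\section{Circular orbits and disk emission}\label{sec:disk}

The angular velocity, specific energy and specific angular momentum of circular geodesics are
\begin{equation}\label{orbits}
\Omega=a\sqrt{\frac{m}{r^3}},\quad E=\frac{a(1-2x)}{\sqrt{1-3x}},\quad L=\sqrt{\frac{mr}{1-3x}} .
\end{equation}
The redshift factor is $Z=d\tau/dt=E-\Omega L=a\sqrt{1-3x}$. These quantities obey $E'=\Omega L'$ and $Z'=-L\Omega'$, and
\begin{equation}\label{slopes}
\frac{r\Omega'}{\Omega}=-\frac{3-s}{2},\qquad \frac{rL'}{L}=\frac{1-6x+\sigma}{2(1-3x)} .
\end{equation}

The disk extends from $r_i$ to $R$ and accretes at a constant rate $\dot M$. We assume the following.
\begin{itemize}
\item[(i)] Timelike circular orbits exist from $r_i$ to $R$. In the disk they are stable, $L'>0$, and $\Omega'<0$. The inner edge is marginally stable, i.e., $L'\le0$ in the limit $r\to r_i^-$, and the torque vanishes there.
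\item[(ii)] Either $R=\infty$ and the spacetime is asymptotically flat, with $a,N\to1$, or $R$ is finite, $p_r(R)\ge0$, and time is normalized by $a(R)=1$.
\item[(iii)] Conditions \eqref{sec} hold from just inside $r_i$ up to $R$.
\end{itemize}
Assumption (i) defines the standard thin disk. From (ii), (iii) and Eq.~\eqref{e1}, we have $a\le1$ and $N\le1$ throughout the disk.

We call $M=m(R)$ the \emph{enclosed mass}. It is the mass that one infers from the orbital speed at the outer edge, and it equals the total mass when $R=\infty$. The \emph{reference disk} is the Schwarzschild disk with the same $M$, $\dot M$ and $R$. Its quantities carry the subscript $0$, and we take $R>6M$, since otherwise it is empty.

The flux from one face of the disk is \cite{NT2}
\begin{equation}\label{flux}
\mathcal F=\frac{\dot M}{4\pi r^2N}\,\frac{3-s}{2}\,\frac{x\,w}{1-3x},
\end{equation}
where the torque enters through
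\begin{equation}\label{wdef}
w(r)=\frac{1}{ZL}\int_{r_i}^rZL'\,dr .
\end{equation}
Since $Z$ and $L$ increase, $0<w<1$. The luminosity at infinity obeys $d\Lum=4\pi rNE\mathcal F\,dr$, which integrates to
\begin{equation}\label{Ltot}
\Lum=\dot M\left[E(R)-E(r_i)-(\Omega Lw)(R)\right].
\end{equation}
For $R=\infty$, the efficiency is thus $\eta=\Lum/\dot M=1-E(r_i)$.

For the spectrum we adopt the prescription of Ref.~\cite{JMN}, also used in Refs.~\cite{Bosh20,CLQ}. Each ring emits the power $d\Lum$ with a Planck distribution at the redshifted temperature $T$, defined by
\begin{equation}
\Theta\equiv\sigma_{SB}T^4=Z^4\mathcal F ,
\end{equation}
where $\sigma_{SB}$ is the Stefan--Boltzmann constant. The power emitted above the frequency $\nu$ is then
\begin{equation}\label{Lnu}
\Lum(>\nu)=\int P\!\left(\frac{h\nu}{k_BT}\right)d\Lum,
\end{equation}
where $P(u)=(15/\pi^4)\int_u^\infty t^3(e^t-1)^{-1}dt$.

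In the Schwarzschild case, Eq.~\eqref{wdef} gives $w_0(\xi)=I/y$, where $y=\sqrt\xi$ and
\begin{equation}\label{Idef}
\begin{split}
I&=\int_{\sqrt6}^{y}\frac{t^2-6}{t^2-3}\,dt\\
&=y-\sqrt6-\frac{\sqrt3}{2}\ln\left[(3+2\sqrt2)\,\frac{y-\sqrt3}{y+\sqrt3}\right].
\end{split}
\end{equation}
The only values that we need are
\begin{equation}\label{Ivalues}
I|_{\xi=9}>0.164,\qquad I|_{\xi=14}<0.634 .
\end{equation}

\section{Analytical results}\label{sec:results}

\subsection{The radiative efficiency}

By Eq.~\eqref{slopes}, marginal stability requires $6x\ge1+\sigma$. Since $\sigma\ge0$, we have
\begin{equation}\label{isco}
r_i\le6m(r_i)\le6M .
\end{equation}
This is the bound of Ref.~\cite{CenSong}, now obtained from conditions \eqref{sec} alone, which the hypotheses of that work imply.

\begin{theorem}\label{th:eff}
Assume (i)--(iii) with $R=\infty$, and let $r_6$ be the largest solution of $r=6m(r)$. Then
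\begin{equation}\label{effbounds}
1-\sqrt{\tfrac89}\,a(r_6)\le\eta\le1-\sqrt{\tfrac89}\,a(r_i).
\end{equation}
In particular, $\eta\ge\eta_0=1-\sqrt{8/9}\simeq0.0572$, with equality only if $m$ is constant on the disk.
\end{theorem}

\emph{Proof.} By Eq.~\eqref{isco}, $r_6$ exists and $r_6\ge r_i$. The energy increases along the disk, so $E(r_i)\le E(r_6)=\sqrt{8/9}\,a(r_6)$. On the other hand, $(1-2x)/\sqrt{1-3x}$ has the minimum $\sqrt{8/9}$, at $x=1/6$, whence
\begin{equation}\label{Emin}
E(r_i)\ge\sqrt{8/9}\;a(r_i).
\end{equation}
Finally, $\eta=\eta_0$ requires $r_6=r_i$ and $a(r_i)=1$, so that $m$ is constant by Eq.~\eqref{aprime}. \hfill$\square$

Eq.~\eqref{Emin} uses no energy condition. Consequently, if $m$ \emph{decreases} along the disk, then $a(r_i)>1$ and $\eta<\eta_0$.

\subsection{The spectrum}

A larger total power does not guarantee a larger power at high frequency. Indeed, the halo redshifts the disk, and it also reduces the shear through the factor $3-s$ in Eq.~\eqref{flux}. We need one more assumption, which concerns only the innermost region.
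\begin{itemize}
\item[(iv)] At each radius of the disk with $6m(r)<r<14m(r)$, the density $\reff(r)$ does not exceed $3/2$ times its volume average over the layer $6m(r)<r'<r$.
\end{itemize}
Averaging $(r'/r)^{3/2}$ over such a layer gives at least $2/3$. Hence (iv) holds whenever $\reff/r^{3/2}$ is nonincreasing on these layers. This includes every halo with $p_r=0$ and nonincreasing density there, such as the Hernquist and Jaffe clusters of Refs.~\cite{Cardoso,Heydari,Zhao}. No smallness of the halo is required.

\begin{theorem}\label{th:spec}
Under assumptions (i)--(iv),
\begin{equation}\label{main}
\Lum(>\nu)\ \ge\ \Lum_0(>\nu)\qquad\text{for every }\nu\ge0 .
\end{equation}
The inequality is strict for all $\nu$, unless $m$ is constant on the disk. Moreover, the peak temperature is at least that of the reference disk. For $\nu=0$, assumption (iv) is not needed, and
\begin{equation}\label{twosided}
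0\le\Lum-\Lum_0\le\sqrt{\tfrac89}\,\dot M\,[1-a(r_i)] .
\end{equation}
\end{theorem}

We divide the proof into three steps.

\emph{1. Removing the Planck function.} Fix $\nu>0$ and let $Q(\Theta)=\Theta P(u)$, with $u=h\nu/k_BT\propto\Theta^{-1/4}$. Both $Q$ and $Q'$ vanish as $\Theta\to0$, and
\begin{equation}
Q''(\Theta)=\frac{15}{16\pi^4\,\Theta}\,\frac{u^5e^u}{(e^u-1)^2}>0 .
\end{equation}
With the notation $(\cdot)_+=\max(\cdot,0)$, Taylor's formula gives $Q(\Theta)=\int_0^\infty(\Theta-\vartheta)_+Q''(\vartheta)\,d\vartheta$. Therefore
\begin{equation}\label{hinge}
\begin{gathered}
\Lum(>\nu)=\int_0^\infty Q''(\vartheta)\,\mathcal J(\vartheta)\,d\vartheta,\\
\mathcal J(\vartheta)=\int\left(1-\frac\vartheta\Theta\right)_+d\Lum .
\end{gathered}
\end{equation}
Since also $\mathcal J(0)=\Lum$, it suffices to show that $\mathcal J\ge\mathcal J_0$ for every threshold $\vartheta\ge0$. This reduction is the classical device of majorization theory \cite{HLP}.

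\emph{2. A running comparison.} For $\xi>6$, define
\begin{equation}
\lambda=\frac{3x(1-2x)\,w_0}{2(1-3x)^{3/2}},\qquad \beta=\frac{\xi^2(1-2x)}{(1-3x)^{5/2}} .
\end{equation}
These are the luminosity and the effective area, per unit $\ln\xi$, of a Schwarzschild disk in dimensionless form. For $\chi\ge0$, set $j=(\lambda-\chi\beta)_+$ and
\begin{equation}\label{HB}
H(\xi,\chi)=\int_6^\xi j\,\frac{d\xi'}{\xi'},\quad
B(\xi,\chi)=\int_{\substack{6<\xi'<\xi\\ j>0}}\beta\,\frac{d\xi'}{\xi'} .
\end{equation}
We put $j=H=B=0$ for $\xi\le6$. The level sets of $\lambda/\beta$ are finite (Appendix~\ref{app:B}), so $H$ is $C^1$ for $\chi>0$, with $\partial_\chi H=-B$.

Let $J(r)$ be the contribution to $\mathcal J(\vartheta)/\dot M$ from radii below $r$. Eqs.~\eqref{orbits} and \eqref{flux} give, wherever $\xi>6$,
\begin{equation}\label{Jdot}
r J'=a\,(\Gamma\lambda-N\chi\beta)_+\ \ge\ a\,(\Gamma\lambda-\chi\beta)_+ ,
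\end{equation}
where
\begin{equation}
\Gamma=\Big(1-\frac s3\Big)\frac{w}{w_0(\xi)},\qquad \chi(r)=\frac{4\pi\vartheta\,m^2}{\dot M a^4}.
\end{equation}
We compare $J(r)$ with
\begin{equation}
K(r)=a(r)\,H\big(\xi(r),\chi(r)\big),
\end{equation}
which is the same quantity for the Schwarzschild solution osculating at $r$. By Eq.~\eqref{isco}, $J=K=0$ at $r_i$. At the outer edge, or in the limit $r\to\infty$, we have $K=\mathcal J_0(\vartheta)/\dot M$. Thus it is enough to prove that $J'\ge K'$.

The logarithmic derivatives of $a$, $\xi$ and $\chi$ with respect to $\ln r$ are $\sigma v^2$, $1-\sigma$ and $\sigma(2-4v^2)$, respectively. Accordingly,
\begin{equation}\label{Kdot}
rK'=a\left[(1-\sigma)j+\sigma X\right],
\end{equation}
with
\begin{equation}\label{Xdef}
X(\xi,\chi)=v^2H-(2-4v^2)\chi B,\qquad v^2=\frac1{\xi-2}.
\end{equation}

\emph{3. The differential inequality.} We use two estimates, proved in Appendices~\ref{app:A} and \ref{app:B}. The first one concerns the torque, and the second one involves only the Schwarzschild disk. Let $\kappa=1/[3(1-2x)]$, so that $s/3=\kappa\sigma$.

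\begin{lemma}\label{lem:torque}
Under (i)--(iii), at each point of the disk with $\xi>6$ one has $w\ge w_0(\xi)$, and hence $\Gamma\ge1-\kappa\sigma$. If in addition (iv) holds, $\xi<14$ and $\sigma\le10/9$, then $\Gamma\ge1$.
\end{lemma}

\begin{lemma}\label{lem:schw}
For all $\xi>6$ and $\chi\ge0$, one has $X\le j/10$. If $\xi\ge14$ and $j>0$, then also $X\le j-\kappa\lambda$.
\end{lemma}

Every point of the disk falls into one of four cases.
\begin{enumerate}
\item $j=0$, which includes $\xi\le6$. Then $rK'=a\sigma X\le0\le rJ'$.
\item $j>0$ and $\xi\ge14$. Then
\[
\Gamma\lambda-\chi\beta\ge j-\sigma\kappa\lambda\ge(1-\sigma)j+\sigma X .
\]
\item $j>0$, $\xi<14$ and $\sigma\le10/9$. Then $\Gamma\ge1$, so that $rJ'\ge aj\ge a(1-9\sigma/10)j\ge rK'$.
\item $j>0$, $\xi<14$ and $\sigma>10/9$. Then $rK'\le a(1-9\sigma/10)j<0$.
\end{enumerate}
In each case $J'\ge K'$. Hence $\mathcal J\ge\mathcal J_0$, and Eq.~\eqref{main} follows. The claim on the peak temperature follows as well, since $\mathcal J(\vartheta)>0$ precisely when $\vartheta<\max\Theta$.

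For $\vartheta=0$ we can argue without (iv). Where $\xi>6$, we have $j=\lambda$ and $\kappa\le1/2$, so that
\begin{equation}
r(J'-K')\ge a\sigma\lambda\Big(1-\kappa-\frac1{10}\Big)\ge\frac25\,a\sigma\lambda .
\end{equation}
Where $\xi\le6$, we have $J'>0=K'$. Therefore $\Lum\ge\Lum_0$, strictly unless $m$ is constant. In the strict case $\mathcal J>\mathcal J_0$ for small $\vartheta$, by continuity, and Eq.~\eqref{hinge} makes Eq.~\eqref{main} strict for all $\nu$.

Finally, the two disks share the values of $E$, $\Omega$ and $L$ at $R$. The upper bound in Eq.~\eqref{twosided} then follows from Eqs.~\eqref{Ltot} and \eqref{Emin} and from $w\ge w_0$. \hfill$\square$

Assumption (iv) cannot simply be dropped. A narrow shell placed on the hottest ring violates Eq.~\eqref{main} at large $\nu$, as shown in Appendix~\ref{app:C}.

The choice of the reference mass matters too. A cluster with $p_r=0$ lying far from the hole multiplies $\Theta$ in the inner disk by $a^3<1$. At fixed $M_{BH}$ and $\dot M$, it therefore raises the local flux but lowers the observed temperature. Comparisons at fixed $M_{BH}$ can thus have either sign, whereas the comparison at fixed enclosed mass cannot.

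\subsection{Condensates and Yukawa corrections}

We now apply the two theorems.

\emph{The condensate.} In the range \eqref{range}, the FCDM disk is strictly brighter than its reference disk above every frequency. Since $r_i=r_6=r_b$, the two bounds in Eq.~\eqref{effbounds} coincide, and the efficiency is exactly
\begin{equation}\label{etaFCDM}
\eta_{\rm FCDM}=1-\sqrt{\frac89}\left(1+\frac{r_e^2-r_b^2}{2\delta^2}\right)^{-1/2}.
\end{equation}
For $r_b=29.6$~au and $\delta=333$~au, as in Ref.~\cite{CLQ}, the choice $r_e=192$~au gives $\eta_{\rm FCDM}\simeq0.125$, about twice the vacuum value.

For galactic values of $\delta$ the situation is different. Matter beyond the disk only rescales time, so we may set $r_e=R$. Eq.~\eqref{twosided} then gives
\begin{equation}
0<\Lum-\Lum_0<\dot M\,\frac{R^2}{4\delta^2}.
\end{equation}
For the same black hole, with $R=10^3M_{BH}$ and $\delta=1.06$~kpc, the excess is below $1.3\times10^{-10}\dot M$.

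\emph{The Yukawa family.} Consider
\begin{equation}\label{yukawa}
f=\frac1g=1-\frac{2M}{r}\left(1+\alpha e^{-r/\delta}\right),\qquad\alpha>-1,
\end{equation}
with $R=\infty$ and $r_i$ the outermost zero of $L'$. Here $N=1$ and
\begin{equation}
\begin{gathered}
a^2m=M\left[1+\alpha\Big(1+\frac r\delta\Big)e^{-r/\delta}\right],\\
(a^2m)'=-\alpha M\,\frac{r}{\delta^2}\,e^{-r/\delta}.
\end{gathered}
\end{equation}
The outcome depends only on the sign of $\alpha$.
\begin{itemize}
\item[-] For $-1<\alpha<0$, Eqs.~\eqref{e2} and \eqref{e3} give conditions \eqref{sec}. With $n=r/\delta$, we have $s<n^2/(e^n-1-n)<2$, so that $\Omega'<0$. Moreover, $\reff\propto e^{-r/\delta}f/(ra^4)$ decreases wherever $v^2\le1/4$, hence on the layers in (iv). Thus $\eta>\eta_0$, and Eq.~\eqref{main} holds strictly, for every $\delta$.
\item[-] For $\alpha>0$, the mass $m$ decreases. By Eq.~\eqref{Emin}, $\eta<\eta_0$ for every $\delta$.
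\end{itemize}
Consequently, \emph{the bolometric output of an attractive Yukawa correction cannot be reproduced, at the same accretion rate, by any static spherical halo obeying the strong energy condition}. This holds whatever mass is assigned to the black hole.

\emph{Comparison with earlier numerical results.} The metric of Ref.~\cite{CLQ} is not covered by our theorems, because $f'$ jumps at $r_b$. Nevertheless, Eq.~\eqref{am} explains its behavior. For $r_b<r\ll\delta$ it gives the constant mass
\begin{equation}
m=\frac{3(1+\alpha)}{3+\alpha}\,M_{BH}.
\end{equation}
With $6M_{BH}=29.598$~au and $\alpha=0.8$, $0.4$, $-0.2$, we obtain $6m=42.06$, $36.56$, $25.37$~au. These are the three ISCO radii reported there for $\delta$ of galactic size. The corresponding deviations thus amount to a rescaling of the Schwarzschild mass and of time.

We do not reproduce the outward shifts reported for $\alpha=-0.92$ and $-0.98$. For $-1<\alpha<0$ and $r>r_b$, that metric has $f\ge2/3$, $a^2m<M_{BH}$ and $\sigma>0$. Hence $v^2=a^2m/(rf)<1/4$, i.e., $x<1/6$, and Eq.~\eqref{slopes} excludes a marginally stable orbit beyond $r_b$.

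\section{Final remarks}\label{sec:final}

We have shown that the Schwarzschild disk is extremal among thin disks in static, spherically symmetric spacetimes obeying the strong energy condition. It has the lowest efficiency. If the inner halo has no pronounced shell, it also has the lowest peak temperature and emits the least power above each frequency, at given enclosed mass and accretion rate.

For the flavor condensate, the exact background replaces the free Yukawa amplitude with an effect of definite sign and size. The disk is brighter, but appreciably so only if $\delta$ is comparable with the size of the disk. The efficiency also provides a criterion that separates halos from attractive Yukawa corrections.

Some limitations should be kept in mind. Theorem~\ref{th:spec} concerns the power above a frequency, and not the spectral luminosity at each frequency. It relies on the prescription \eqref{Lnu}, which omits Doppler broadening, light bending and photon capture. Theorem~\ref{th:eff} does not depend on that prescription, but an observational test of either bound needs an independent estimate of $\dot M$. Further, rotation changes the efficiency in both directions. Extending the comparison to ray-traced spectra and to rotating backgrounds remains open.

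\appendix

\section{The torque in the presence of a halo}\label{app:A}

In this appendix we prove Lemma~\ref{lem:torque}. Fix a radius $r$ of the disk with $\xi>6$, and set
\begin{equation}
r_*=6m(r),\quad b=\frac{r_*}{r}=\frac6\xi,\quad \Delta=1-\frac{m(r_*)}{m(r)} .
\end{equation}
Since $m$ is nondecreasing, Eq.~\eqref{isco} gives $r_i\le r_*<r$. On $[r_*,r]$ we compare the disk with the Schwarzschild disk of constant mass $m_*=m(r)$, whose quantities carry a star.

Let $Y=(1-w)L$. From Eqs.~\eqref{slopes} and \eqref{wdef},
\begin{equation}
\frac{dY}{d\ln r}=\gamma\,(L-Y),\quad \gamma=\frac{d\ln Z}{d\ln r}=\frac{(3-s)x}{2(1-3x)},
\end{equation}
and the starred quantities obey the same equation. On this interval $m\le m_*$ and $0\le s<3$. Hence $0<\gamma\le\gamma_*$ and $0\le L-Y\le L_*-Y$. It follows that
\begin{equation}
\frac{d(Y_*-Y)}{d\ln r}\ge-\gamma_*(Y_*-Y),
\end{equation}
so that $Z_*(Y_*-Y)$ is nondecreasing.

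At $r_*$ we have $Y_*=L_*$ and $Y\le L=L_*\sqrt{(1-\Delta)/(1+\Delta)}$. At $r$ we have $L=L_*$, and so $Y_*-Y=L_*(w-w_0)$. Since $Z_*L_*$ grows as the square root of the radius, we obtain
\begin{equation}\label{gain}
w-w_0(\xi)\ge\sqrt b\left(1-\sqrt{\frac{1-\Delta}{1+\Delta}}\right)\ge0 .
\end{equation}
This proves the first claim.

Now let $\xi<14$ and $\sigma\le10/9$. Since $\sigma=4\pi r^3\reff/m$, assumption (iv) reads
\begin{equation}
\Delta\ge\Delta_1\equiv\tfrac29\,\sigma(1-b^3),
\end{equation}
and $\Delta_1<1/4$. The bracket in Eq.~\eqref{gain} increases with $\Delta$, and at $\Delta_1$ it is at least $9\Delta_1/10$. Indeed, after squaring, this follows from $20-99\Delta_1+81\Delta_1^2\ge0$, which holds on $[0,1/4]$. Thus
\begin{equation}
w-w_0\ge\tfrac15\,\sigma\sqrt b\,(1-b^3).
\end{equation}

On the other hand, $\Gamma\ge1$ is equivalent to $w-w_0\ge\sigma w_0/(3-b-\sigma)$. Using $\sigma\le10/9$ and $w_0=I\sqrt{b/6}$, it suffices to show that
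\begin{equation}\label{Iineq}
I\le\frac{\sqrt6}{5}\,(1-b^3)\Big(\frac{17}{9}-b\Big)
\end{equation}
for $6\le\xi\le14$.

The left side is convex in $y=\sqrt\xi$, by Eq.~\eqref{Idef}. The right side is concave, because its second derivative is a positive multiple of
\[
-36y^{-4}-17136y^{-8}+93312y^{-10},
\]
which is negative for $y^2\ge6$. Both sides vanish at $\xi=6$. At $\xi=14$ the right side exceeds $0.659$, while $I<0.634$. Hence Eq.~\eqref{Iineq} holds on the whole interval. \hfill$\square$

\section{Estimates for the Schwarzschild disk}\label{app:B}

Here we prove Lemma~\ref{lem:schw}. Throughout, $\xi>6$, $b=6/\xi$ and
\begin{equation}
\Theta_0(\xi)=\frac\lambda\beta=\frac32\,x^3(1-3x)\,w_0 .
\end{equation}

\emph{Enclosed luminosity.} Convexity of $I$ gives $w_0\le(1-\sqrt b)\,dI/dy$. Therefore
\begin{equation}
\frac{dw_0}{d\ln\xi}=\frac12\Big(\frac{dI}{dy}-w_0\Big)\ge\frac{\sqrt b\,w_0}{2(1-\sqrt b)}>0 .
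\end{equation}
Since $1-2x\le\sqrt{1-3x}$, we also have $\lambda\le bw_0/[2(2-b)]$. Combining the two inequalities,
\begin{equation}
\lambda\le\frac{\sqrt b\,(1-\sqrt b)}{2-b}\,\frac{dw_0}{d\ln\xi}\le\frac3{20}\,\frac{dw_0}{d\ln\xi},
\end{equation}
where the last step uses $17b-20\sqrt b+6>0$. Integrating, $H(\xi,0)\le3w_0/20$.

Furthermore,
\[
(1-2x)^4-(1-3x)^3=x(1-3x-5x^2+16x^3)
\]
is positive for $0<x\le1/6$, whence $\lambda/v^2\ge3w_0/2$. We conclude that
\begin{equation}\label{tenth}
v^2H(\xi,0)\le\lambda/10 .
\end{equation}

\emph{Shape of the temperature profile.} We have $\Theta_0\propto(y^2-3)y^{-9}I$, so that $d\Theta_0/dy$ has the sign of
\begin{equation}
U=\frac{y(y^2-6)}{7y^2-27}-I .
\end{equation}
This function vanishes at $\xi=6$. With $k=7\xi-27$,
\begin{equation}
\frac{dU}{dy}=\frac17\Big(1+\frac{15}{k}+\frac{810}{k^2}\Big)-\frac{\xi-6}{\xi-3},
\end{equation}
which decreases strictly from $4/5$ to $-6/7$. Hence $\Theta_0$ rises to a single maximum and then falls. In addition, Eq.~\eqref{Ivalues} gives
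\begin{equation}\label{nine}
\Theta_0(9)>7.49\times10^{-5}>7.28\times10^{-5}>\Theta_0(14).
\end{equation}

\emph{The threshold case.} By Eqs.~\eqref{HB} and \eqref{Xdef},
\begin{equation}\label{Xint}
X=\int\beta(\xi')\left[v^2\Theta_0(\xi')-(2-3v^2)\chi\right]\frac{d\xi'}{\xi'},
\end{equation}
where $v^2=1/(\xi-2)$ and the integral runs over the \emph{hot set}, $6<\xi'<\xi$ with $\Theta_0(\xi')>\chi$. Define $\hat X(\xi)=X(\xi,\Theta_0(\xi))$.

Suppose that $\xi\le14$. Since $\xi^3\Theta_0$ increases, for $\xi'<\xi$ we have
\begin{equation}
\frac{\Theta_0(\xi')}{\Theta_0(\xi)}\le\Big(\frac\xi6\Big)^3\le2\xi-7=\frac{2-3v^2}{v^2}.
\end{equation}
The middle inequality holds at $\xi=6$ and $\xi=14$, and in between by convexity. Thus $\hat X\le0$.

Suppose instead that $\xi\ge14$. By Eq.~\eqref{nine} and the shape of $\Theta_0$, the hot set contains $(9,\xi)$. Since $\beta/\xi^2$ decreases,
\begin{equation}
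B\ge\frac{\beta(\xi)}{2}\Big(1-\frac{81}{\xi^2}\Big)\ge\frac{115}{392}\,\beta(\xi).
\end{equation}
Here $2-3v^2\ge7/4$ and $\kappa\le7/18$, so Eqs.~\eqref{tenth} and \eqref{Xint} give
\begin{equation}\label{hatX}
\hat X\le\Big(\frac1{10}-\frac{115}{224}\Big)\lambda<-\frac7{18}\lambda\le-\kappa\lambda .
\end{equation}

\emph{General threshold.} If $j>0$, let $q=\chi/\Theta_0(\xi)<1$, so that $j=(1-q)\lambda$. As functions of $\chi$, $H$ is convex and $B$ is nonincreasing. Since $2-4v^2>0$, we obtain
\begin{equation}
X\le(1-q)\,v^2H(\xi,0)+q\hat X\le\frac j{10}+q\hat X .
\end{equation}
This gives $X\le j/10$. For $\xi\ge14$, Eq.~\eqref{hatX} further yields $X\le(1/10+\kappa)j-\kappa\lambda\le j-\kappa\lambda$.

If $j=0$, either the hot set is empty and $X=0$, or its supremum $\xi_2\le\xi$ satisfies $\Theta_0(\xi_2)=\chi$. In the latter case $H$ and $B$ take the same values at $\xi$ and at $\xi_2$, while $v^2$ is no larger at $\xi$. Hence $X\le\hat X(\xi_2)\le0$. \hfill$\square$

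\section{The assumptions in two explicit backgrounds}\label{app:C}

\emph{The condensate.} Assume Eq.~\eqref{range}. Conditions (ii) and (iii) are immediate, both for $R=r_e$ and for $R=\infty$. Since $f\le1$, we have $m'\le r^2/(2\delta^2)$. Thus, for $r_b<r\le r_e$,
\begin{equation}
6m\le r_b+\frac{r^3-r_b^3}{\delta^2}<r ,
\end{equation}
and $6m<r$ persists in the exterior vacuum. All orbits beyond $r_b$ are therefore timelike and stable, and $r_i=r_6=r_b$.

The condition $\Omega'<0$ is equivalent to $D\equiv3a^2m-r(a^2m)'>0$. Inside the envelope, $(a^2m)'=r^2a^4/(2\delta^2)$, which gives $D'=-r^4a^6/\delta^4$. Moreover, $a_b^2\ge6/7$, and $D\ge2a_b^2M_{BH}$ just outside $r_b$. Hence
\begin{equation}
D\ge\frac{12}{7}M_{BH}-\frac{r_e^5}{5\delta^4}>0 ,
\end{equation}
which establishes (i).

Finally, $d\ln\rho/d\ln r=2v^2\le1/2$ in the envelope, and $\rho$ drops to zero at $r_e$. So $\rho/r^{3/2}$ is nonincreasing beyond $r_b$, and (iv) holds.

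\emph{A narrow shell.} Let $r_p$ be the hottest ring of the Schwarzschild disk of mass $M$, with $R=\infty$. Take $p_r=0$, and let $m$ rise linearly from $(1-\epsilon)M$ to $M$ across $|r-r_p|\le d$. For fixed small $d$, assumptions (i)--(iii) hold once $\epsilon$ is small enough.

The functions $x$, $Z$, $N$ and $w$ differ from their Schwarzschild values by $O(\epsilon)$, uniformly in $d$. For $w$, this is because $\sigma$ enters Eq.~\eqref{wdef} only under the integral, and $\int\sigma\,d\ln r=O(\epsilon)$. Inside the shell, however, Eq.~\eqref{flux} contains the factor $1-s/3$, with $s\ge c\,\epsilon M/d$ for a constant $c>0$.

We first choose $d$ so small that this reduction dominates the $O(\epsilon)$ terms. We then choose $\epsilon$ so small that the rings outside the shell remain cooler than the Schwarzschild maximum. The peak temperature is now strictly below that of the reference disk. By Eq.~\eqref{Lnu}, $\Lum(>\nu)/\Lum_0(>\nu)\to0$ as $\nu\to\infty$.

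\begin{thebibliography}{99}

\bibitem{EHT} K.~Akiyama et al. (Event Horizon Telescope Collaboration), Astrophys. J. Lett. \textbf{875}, L1 (2019).

\bibitem{Calderone} G.~Calderone, G.~Ghisellini, M.~Colpi, and M.~Dotti, Mon. Not. R. Astron. Soc. \textbf{431}, 210 (2013).

\bibitem{NT1} I.~D. Novikov and K.~S. Thorne, in \emph{Black Holes (Les Astres Occlus)}, edited by C.~DeWitt and B.~S. DeWitt (1973), p.~343.

\bibitem{NT2} D.~N. Page and K.~S. Thorne, Astrophys. J. \textbf{191}, 499 (1974).

\bibitem{Bosh20} K.~Boshkayev, A.~Idrissov, O.~Luongo, and D.~Malafarina, Mon. Not. R. Astron. Soc. \textbf{496}, 1115 (2020).

\bibitem{Kurm22} E.~Kurmanov et al., Astrophys. J. \textbf{925}, 210 (2022).

\bibitem{Bosh22} K.~Boshkayev, T.~Konysbayev, Ye.~Kurmanov, O.~Luongo, and D.~Malafarina, Astrophys. J. \textbf{936}, 96 (2022).

\bibitem{Einstein} A.~Einstein, Ann. Math. \textbf{40}, 922 (1939).

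\bibitem{Cardoso} V.~Cardoso, K.~Destounis, F.~Duque, R.~P. Macedo, and A.~Maselli, Phys. Rev. D \textbf{105}, L061501 (2022).

\bibitem{Heydari} M.~Heydari-Fard, M.~Heydari-Fard, and N.~Riazi, Gen. Rel. Grav. \textbf{57}, 49 (2025), arXiv:2408.16020.

\bibitem{Zhao} D.~Zhao, H.~Rehman, and T.~Zhu, \emph{Thin accretion disk around a Schwarzschild black hole immersed in a dark matter halo}, arXiv:2611.41717.

\bibitem{CLQ} A.~Capolupo, O.~Luongo, and A.~Quaranta, \emph{Impact of flavor condensate dark matter on accretion disk luminosity in spherical spacetimes}, arXiv:2507.03758.

\bibitem{CosmoFlav} A.~Capolupo, S.~Carloni, and A.~Quaranta, Phys. Rev. D \textbf{105}, 105013 (2022).

\bibitem{Missing} A.~Capolupo, S.~Capozziello, G.~Pisacane, and A.~Quaranta, Phys. Dark Univ. \textbf{48}, 101894 (2025).

\bibitem{King} \emph{Periodic orbits and observational accretion disk around a Schwarzschild-like black hole surrounded by dark matter halo}, arXiv:2511.10043.

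\bibitem{Hod} S.~Hod, Phys. Lett. B \textbf{727}, 345 (2013).

\bibitem{YangLu} R.-Q. Yang and H.~L\"u, \emph{Universal bounds on the size of a black hole}, arXiv:2001.00027.

\bibitem{PengLiu} Y.~Peng and G.~Liu, \emph{Bounds on the minimum orbital period of general static spherical black holes: a sharp upper bound and a conditional lower bound}, arXiv:2610.40843.

\bibitem{CenSong} Y.~Cen and Y.~Song, \emph{Upper bound on the radius of the innermost stable circular orbit of black holes}, arXiv:2505.02107.

\bibitem{Deng} Y.~Deng, J.-Z. Liu, and W.-D. Guo, \emph{Radial stress and the innermost stable circular orbit of a Bardeen black hole in a dark matter halo: a first-order response criterion}, arXiv:2609.16685.

\bibitem{JMN} P.~S. Joshi, D.~Malafarina, and R.~Narayan, Class. Quantum Grav. \textbf{31}, 015002 (2014).

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities} (Cambridge University Press, 1934).

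\end{thebibliography}
\end{document}
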